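\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cp}{\mathbb{C}}
\newcommand{\qp}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zp}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}

\newtheorem{thr}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Interpolation of analytic germs in projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide when germs of analytic hypersurfaces, transversal to a complete intersection curve $C$ in a normal projective variety, are the branches along $C$ of an algebraic hypersurface of prescribed class. Outside an explicit list of cases, it is necessary and sufficient that the germs cut the prescribed linear equivalence class on every curve near $C$. In the listed cases the curves must be thickened to order one or two, and we find the exact order. This extends theorems of Wood and Weimann. We also give two criteria for germs of any dimension.
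\end{abstract}

\section{Introduction}

We work over $\cp$ and study the following question.

\medskip\noindent
{\it Given germs of analytic hypersurfaces $V_1,\ldots,V_N$ in a projective variety $X$ and a divisor class $\alpha$, how can one recognize that the germs are branches of an algebraic hypersurface of class $\alpha$?}

\medskip\noindent
Following Abel, one intersects the germs with a moving curve, and asks that they account for all the points where the hypersurface meets this curve. For lines in $\pp^n$ the answer is classical.

\begin{thr}[Wood \cite{Wo}]
Smooth germs of hypersurfaces in $\cp^n$, transversal to the $x_n$-axis at $N$ distinct points, lie on a hypersurface of degree $N$ if and only if the sum of the $x_n$-coordinates of their intersections with the nearby line $\{x_k=b_k+c_kx_n,\ k<n\}$ is an affine function of $b$.
\end{thr}

Weimann \cite{We1} extended this to complete intersection curves in smooth projective toric varieties. His criterion asks that the traces of the affine coordinates be affine in the constant terms of the equations of the curve. He then determines the class from the degrees of several norms. He raises the problem of treating Grassmannians, flag varieties, arbitrary projective varieties, and germs of any dimension. We treat all of these, and our main result gives existence and class by a single condition.

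Let $X$ be an irreducible quasi-projective variety of dimension $n$ and let $1\le d<n$. For $k=1,\ldots,d$, let $W_k$ be a finite-dimensional space of sections of a line bundle $L_k$ which embeds $X$ in a projective space. An element $a=(a_1,\ldots,a_d)$ of $W=W_1\times\cdots\times W_d$ has a zero scheme $Z_a\subset X$. Fix $a^0\in W$ and germs $V_1,\ldots,V_N$ of $d$-dimensional submanifolds at distinct smooth points $p_1,\ldots,p_N$ of $X$ lying on $Z_{a^0}$. We assume transversality: $a^0_1,\ldots,a^0_d$ are local coordinates on each $V_j$. For $a$ in a small ball $B$ around $a^0$, the germ $V_j$ meets $Z_a$ at one point $p_j(a)$, and we put
$$
\Tr_V(h)(a)=\sum_{j=1}^N h(p_j(a)).
$$
Let $\wt V$ be the Zariski closure of $V=V_1\cup\cdots\cup V_N$. We call $V$ \emph{complete} if $\dim\wt V=d$ and $\wt V$ meets a general $Z_a$ in exactly $N$ points. For $X$ projective, this means that $V$ lies on a subvariety of pure dimension $d$ whose intersection number with $L_1\cdots L_d$ is $N$.

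\begin{thr}\label{trace}
Let $\sigma_0,\sigma_1\in W_1$. Suppose that $\sigma_0$ vanishes at no $p_j$ and that $h=\sigma_1/\sigma_0$ is constant on no $V_j$. Then $V$ is complete if and only if
$$
\frac{\partial^2}{\partial t^2}\Big|_{t=0}\Tr_V(h)(a_1+t\sigma_0,a_2,\ldots,a_d)=0\qquad\text{for all } a\in B.
$$
\end{thr}

Thus one function and one coefficient suffice, and no torus action is needed. The converse implication in \cite[Theorem 2]{We1} follows by taking for $h$ a general linear combination of the coordinates. Theorem \ref{trace} also applies to a chart of a non-projective toric variety.

We now turn to the class. Let $X$ be normal and projective, let $d=n-1$, and write $C_a$ for $Z_a$. Assume that $C=C_{a^0}$ is a smooth curve, of genus $g$. It lies in the smooth locus of $X$, so every $\alpha$ in the Weil class group $\Cl(X)\supset\Pic(X)$ is a line bundle near $C$. Consider the surface
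$$
S_a=\{a_2=\cdots=a_{n-1}=0\},
$$
which is $X$ itself if $n=2$, and the thickened curves $C_a^{(\nu)}=S_a\cap\{a_1^{\nu+1}=0\}$. The germs cut a Cartier divisor on $C_a^{(\nu)}$, and we introduce the condition
\begin{equation}\tag{$A_\nu$}
\cO(V)|_{C_a^{(\nu)}}\simeq\alpha|_{C_a^{(\nu)}}\quad\text{for all $a$ near $a^0$}.
\end{equation}
In particular, $(A_0)$ says that \emph{the divisor $p_1(a)+\cdots+p_N(a)$ is linearly equivalent to $\alpha|_{C_a}$}. By Abel's theorem, this amounts to the equality $N=\alpha\cdot C$ and $g$ relations between abelian integrals.

We say that $S_a$ is a \emph{scroll} if it is smooth and covered by lines, that is, by curves of $L_1$-degree one. This condition on $a$ is constructible. Put
$$
\nu_0=\begin{cases}
2&\text{if } L_1\cdot C=1,\\
1&\text{if $L_1\cdot C>1$, and $g=0$ or the general $S_a$ is a scroll},\\
0&\text{in all other cases}.
\end{cases}
$$

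\begin{thr}\label{main}
Let $X$ be normal and projective, and let $C$ be smooth.
\begin{enumerate}
\item[(a)] Let $\nu\ge\nu_0$ and $\alpha\in\Cl(X)$. Then $V$ lies on an effective divisor of class $\alpha$ with $\alpha\cdot C=N$ if and only if $(A_\nu)$ holds.
\item[(b)] Whenever $\nu<\nu_0$, this equivalence fails for some $V$ and $\alpha$.
\item[(c)] If $g\ge1$, scrolls included, then $V$ is complete if and only if $(A_0)$ holds for some $\alpha\in\Cl(X)$.
\end{enumerate}
\end{thr}

The class is determined exactly, including its torsion and continuous parts. For example, $3m$ arcs transversal to a smooth plane cubic lie on a curve of degree $m$ if and only if the points they cut on each nearby cubic add up to zero, with a flex as origin. The value $\nu_0=2$ occurs only for lines in $\pp^n$, which is Wood's situation. His second derivative is thus needed in the most exceptional case only.

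In higher codimension, rational equivalence of zero-cycles takes the place of linear equivalence.

\begin{thr}\label{chow}
Let $X$ be smooth and projective and let $H$ be very ample. There is an integer $m_0$ with the following property. Suppose that $L_k=H^{m_k}$ with $m_k\ge m_0$, that $W_k=\Gamma(X,L_k)$, and that $Z_{a^0}$ is smooth. Then $V$ is complete if and only if there is $\alpha\in\CH_d(X)$ such that
\begin{equation}\label{rat}
p_1(a)+\cdots+p_N(a)=\alpha|_{Z_a}\quad\text{in }\CH_0(Z_a),\quad\text{for all $a$ near $a^0$}.
\end{equation}
In that case $\wt V$ and $\alpha$ have the same class in $H_{2d}(X,\qp)$.
\end{thr}

For smooth projective toric varieties, Grassmannians and flag varieties, $\CH_d(X)$ injects into $H_{2d}(X,\qp)$. There, \eqref{rat} characterizes interpolation with the prescribed class $\alpha$ in every dimension. For other $X$ we obtain only the homology class. Some lower bound on the $m_k$ is necessary (Remark \ref{low}), but we do not determine the best one in general.

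Theorem \ref{trace} is close to known results, and we regard it as preparatory. The Abel-inverse theorems of Griffiths \cite{Gr}, Henkin and Passare \cite{HP}, Fabre \cite{Fa} and Weimann \cite{We2} deduce algebraicity from a differential form on $V$ with zero or rational trace. Fabre's version allows an arbitrary projective $X$. For germs already known to be algebraic, Theorem \ref{trace} is a version of the trace test \cite{SVW,LRS}, whose sparse forms are developed in \cite{BB,BBBY}. To our knowledge Theorems \ref{main} and \ref{chow} are new. No form or function on $V$ is given in them, and the main task is to produce one with zero trace.

For Theorem \ref{main} we pair a line bundle near $C$ with $2$-forms having poles on $C$. Weimann \cite{We3} uses a pairing of this kind for osculation along the boundary of a completion of $\cp^2$. The new step is to differentiate the pairing as the curve moves. This gives so many residue relations that a single non-zero adjoint form forces algebraicity. The determination of the class follows the pencil method behind the equivalence criteria of Severi and Weil \cite{Weil}. Theorem \ref{chow} combines Mumford's argument on zero-cycles \cite{M2}, twisted vector fields on the universal family as in Voisin \cite{V1}, and Nori's connectivity theorem \cite{No}.

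Theorems \ref{trace}, \ref{main} and \ref{chow} are proved in Sections 2, 3 and 4 respectively.

\section{Proof of Theorem \ref{trace}}

\subsection{Three lemmas}

We use small connected representatives of the germs. Neither $\wt V$ nor completeness changes when $B$ is shrunk or $a^0$ is moved inside $B$, and we do both freely.

Let $\pp$ be the projective space whose linear forms are the elements of $W_1$, so that $X\subset\pp$. The first lemma is a form of the converse of Abel's theorem (compare \cite{Gr}).

\begin{lem}\label{res}
Let $\gamma_1,\ldots,\gamma_N$ be germs of smooth curves in $\pp$, transversal to a hyperplane $\{u=0\}$ at distinct points $q_j$. Let $A$ be the algebra generated by the functions $w/u$, $w\in W_1$. Let $\psi_j\ne0$ be a meromorphic $1$-form on $\gamma_j$, and suppose that
\begin{equation}\label{orth}
\sum_j\Res_{q_j}(f\psi_j)=0\qquad\text{for all } f\in A.
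\end{equation}
Then the Zariski closure of $\bigcup\gamma_j$ is a curve of degree $N$.
\end{lem}

\begin{proof}
Choose a coordinate $z_j$ on $\gamma_j$. Let $F=\bigoplus_j\cp((z_j))$, and let $F_m=\bigoplus_j z_j^{-m}\cp[[z_j]]$ for $m\in\zp$. Let $R\subset F$ be the image of $A$, and let $R_m\subset F_m$ be the image of the polynomials of degree at most $m$ in the $w/u$. Forms of degree $m\ge N-1$ take arbitrary values at $N$ distinct points. For such $m$ the map $R_m\to F_m/F_{m-1}$ is therefore onto, and so $F=R+F_{N-2}$.

The pairing $(f,f')\mapsto\sum_j\Res_{q_j}(ff'\psi_j)$ on $F$ is non-degenerate. By \eqref{orth}, the ring $R$ is orthogonal to itself. For $c$ large, $F_{-c}$ is orthogonal to $F_{N-2}$. Then $R\cap F_{-c}$ is orthogonal to $F$, hence zero, and
$$
\dim R_m\le N(m+c).
$$
The left side is the Hilbert function of the Zariski closure of $\bigcup\gamma_j$. This closure is thus a curve of degree at most $N$. It meets $\{u=0\}$ properly in at least $N$ points, so its degree is $N$.
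\end{proof}

\begin{rem}\label{diff}
Let $l\ge1$, and let $\psi$ be a holomorphic section of $\Omega^1\otimes\cO(l)$ on the $\gamma_j$. Suppose that the sum of the residues of $\psi/b^l$ on these germs is zero for every $b\in W_1$ near $u$. Then $\psi/u^l$ satisfies \eqref{orth}. Indeed, write the residues as integrals over fixed circles, put $b=u-tw$ and expand in $t$. This gives \eqref{orth} for all the powers $f=(w/u)^m$, and these span $A$.
\end{rem}

Let $\gamma_j(a)$ be the germ at $p_j(a)$ of the curve $V_j\cap\{a_2=\cdots=a_d=0\}$. The next lemma uses a counting argument in the manner of Siegel.

\begin{lem}\label{glue}
Suppose that, for all $a$ in a non-empty open subset of $B$, the Zariski closure of $\bigcup_j\gamma_j(a)$ in $\pp$ is a curve of degree $N$. Then $V$ is complete.
\end{lem}

\begin{proof}
Move $a^0$ into this open set and fix $j$. Let $a$ vary near $a^0$ subject to $p_j(a)=p_j$. Since each $W_k$ defines an embedding, the tangent lines of the $\gamma_j(a)$ fill an open set of directions in $T_{p_j}V_j$.

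Let $P$ be a form of degree $m$ on $\pp$ whose restriction to $V_j$ has finite order $\mu$ at $p_j$. It has order exactly $\mu$ on one of these $\gamma_j(a)$, so $\mu\le mN$ by B\'ezout's theorem. Hence the Hilbert function of the closure of $V_j$ is at most $\binom{mN+d}{d}$, and $\dim\wt V=d$.

Each component of $\wt V$ is the closure of some $V_j$. By Bertini's theorem it meets $\{a_2=\cdots=a_d=0\}$ in an irreducible curve for general $a$, and this curve contains $\gamma_j(a)$. So $\wt V\cap\{a_2=\cdots=a_d=0\}$ is dense in the curve of degree $N$ given by the hypothesis. A general hyperplane meets it in $N$ points.
\end{proof}

\begin{lem}\label{coin}
If $V$ is complete, then $\wt V\cap Z_a=\{p_1(a),\ldots,p_N(a)\}$ for every $a\in B$, and $\wt V$ coincides with $V$ near these points.
\end{lem}

\begin{proof}
The set $I=\{(x,a)\in\wt V\times W:\ x\in Z_a\}$ is a vector bundle over $\wt V$. Each of its components contains the graph of some map $p_j$, and so dominates $W$. The points of $I$ lying over general $a$ are therefore dense in $I$ for the usual topology. Over $B$ they lie on the graphs of the $p_j$, which are closed. Hence $I\cap(X\times B)$ is the union of these graphs. Finally, a point of $\wt V$ near $p_j(a)$ lies on $Z_{a'}$ for some $a'$ near $a$, so it equals $p_j(a')\in V_j$.
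\end{proof}

\subsection{Direct implication}

Let $\psi=\sigma_0^2\,dh=\sigma_0d\sigma_1-\sigma_1d\sigma_0$, a global section of $\Omega^1_\pp(2)$. The function $z=a_1/\sigma_0$ is a coordinate on $\gamma_j(a)$, and $p_j(a_1+t\sigma_0,a_2,\ldots,a_d)$ is the point $z=-t$. Since $h''(0)=\Res_0(dh/z^2)$, we have
\begin{equation}\label{reiss}
\frac{\partial^2}{\partial t^2}\Big|_{t=0}\Tr_V(h)(a_1+t\sigma_0,a_2,\ldots,a_d)
=\sum_j\Res_{p_j(a)}\frac{\psi|_{\gamma_j(a)}}{a_1^2}.
\end{equation}
Suppose that $V$ is complete and $a$ is general. The closure in $\pp$ of the curve $\wt V\cap\{a_2=\cdots=a_d=0\}$ has degree $N$, so it meets $\{a_1=0\}$ only at the $p_j(a)$, and transversally. The residue theorem on its normalization shows that \eqref{reiss} vanishes. By continuity it vanishes on $B$.

\subsection{Converse implication}

The function $h$ is not constant on $V_j$, and the curves $\gamma_j(a)$ through a given point have an open set of tangent directions. Hence, for $a$ in a dense open subset of $B$, the form $\psi$ is non-zero on every $\gamma_j(a)$. Fix $a_2,\ldots,a_d$ and let $a_1$ vary. By \eqref{reiss}, Remark \ref{diff} and Lemma \ref{res}, the closure of $\bigcup\gamma_j(a)$ is a curve of degree $N$. Lemma \ref{glue} completes the proof. \qed

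\section{Proof of Theorem \ref{main}}

\subsection{Direct implication}

Suppose that $V$ lies on an effective divisor of class $\alpha$ with $\alpha\cdot C=N$. This divisor contains $\wt V$. We have $\wt V\cdot C\ge N$, and every prime divisor has positive degree on $C$. So the divisor equals $\wt V$. The interpolation property in (a) therefore means that $V$ is complete and $[\wt V]=\alpha$. By Lemma \ref{coin}, it implies $(A_\nu)$ for all $\nu$. This proves the direct implications in (a) and (c).

\subsection{Converse implication on a surface: completeness}

In this subsection and the next, $X=S$ is a normal surface. We write $L=L_1$ and $u=a^0$, and we let $A$ be the coordinate ring of the affine surface $S\setminus C$. It is generated by the functions $w/u$, $w\in W$. We denote by $\omega_S$ the canonical sheaf.

\begin{lem}\label{key}
Assume $(A_\nu)$. Let $\Omega\in H^0(S,\omega_S\otimes L^{\nu+1})$ and $\Psi=\Omega/u^{\nu+1}$. Let $\psi=f_1df_2$, with $f_1,f_2\in A$, be such that $d\psi\in A\Psi$. Then
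$$
\sum_j\Res_{p_j}\psi|_{V_j}=0.
$$
\end{lem}

\begin{proof}
Represent $\alpha$ by a divisor $\Delta$ which is transversal to $C$ and avoids the $p_j$. On a thin tubular neighbourhood $U$ of $C$, we have a divisor
$$
D=V-\Delta=\sum n_iD_i,
$$
where the $D_i$ are disjoint discs transversal to $C$ at points $q_i$. Let $\Sigma\subset U$ be the boundary of a thinner tube around $C$, meeting each $D_i$ transversally in a circle. Shrink $B$ so that each $C_a$ lies inside this tube and is a deformation retract of $U$.

The line bundle $M=\cO_U(D)$ has degree zero on $C$, so it has nowhere vanishing smooth sections on $U$. Their homotopy classes form a torsor under the countable group $H^1(U,\zp)$. Choose a section $e_\lambda$ in each class and write $\db e_\lambda=\theta_\lambda e_\lambda$. The $(0,1)$-form $\theta_\lambda$ is $\db$-closed, and
$$
I_\lambda(a)=\int_\Sigma\theta_\lambda\wedge\frac{\Omega}{a^{\nu+1}}
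$$
is a holomorphic function of $a\in B$.

\emph{Step 1: every $a\in B$ is a zero of some $I_\lambda$.} By $(A_\nu)$, the bundle $M$ is trivial on $C_a^{(\nu)}$. Lift a generator locally to holomorphic sections of $M$, and patch the lifts with a partition of unity. Two lifts differ by a multiple of $a^{\nu+1}$. We thus get a nowhere vanishing smooth section $e'$ near $C_a$ with $\db e'=\theta'e'$, where $\theta'/a^{\nu+1}$ is smooth.

For some $\lambda$ we have $e'=\exp(v)e_\lambda$ near $C_a$, with $v$ smooth. There,
$$
\theta_\lambda\wedge\frac{\Omega}{a^{\nu+1}}=\theta'\wedge\frac{\Omega}{a^{\nu+1}}-d\Big(\frac{v\,\Omega}{a^{\nu+1}}\Big).
$$
The left side is closed on $U\setminus C_a$, so $I_\lambda(a)$ can be computed on the boundary of an $\varepsilon$-tube around $C_a$. The exact term contributes nothing. The other term is bounded, so its integral tends to zero with $\varepsilon$. Hence $I_\lambda(a)=0$.

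\emph{Step 2: moving the curve.} By Baire's theorem, one of the $I_\lambda$ vanishes identically. Write $e$ and $\theta$ for the corresponding $e_\lambda$ and $\theta_\lambda$. Expanding $I_\lambda(u-tw)$ in $t$, as in Remark \ref{diff}, gives
\begin{equation}\label{van}
\int_\Sigma\theta\wedge f\Psi=0\qquad\text{for all } f\in A.
\end{equation}

\emph{Step 3: residues.} Write the canonical meromorphic section of $\cO_U(D)$ as $\varphi e$. Away from $D$ we have $\theta=-\db\varphi/\varphi$. Since there are no forms of type $(3,0)$,
$$
\theta\wedge d\psi=-\frac{d\varphi}{\varphi}\wedge d\psi=d\Big(\frac{d\varphi}{\varphi}\wedge\psi\Big).
$$
If $y$ is a local equation of $D_i$, then $d\varphi/\varphi-n_i\,dy/y$ is smooth near $D_i$. Remove from $\Sigma$ thin solid tori around the circles $\Sigma\cap D_i$, apply Stokes' formula, and let the tori shrink. We obtain
$$
\int_\Sigma\theta\wedge d\psi=\pm(2\pi\sqrt{-1})^2\sum_i n_i\Res_{q_i}\psi|_{D_i}.
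$$
The left side is zero by \eqref{van}. The branches of $\Delta$ contribute zero to the right side, by the residue theorem on the normalization of each component of $\Delta$. What remains is the assertion.
\end{proof}

We call a germ $V_j$ \emph{algebraic} if it lies on an algebraic curve.

\begin{lem}\label{alg}
Assume $(A_\nu)$, and let $\Omega$ be a non-zero section of $\omega_S\otimes L^{\nu+1}$. Then every $V_j$ is algebraic. If $\Omega$ vanishes identically on no $V_j$, then $V$ is complete.
\end{lem}

\begin{proof}
Let $J\subset A$ be the ideal of those $P$ such that $P\,df_1\wedge df_2\in A\Psi$ for all $f_1,f_2\in A$. The forms $df_1\wedge df_2$ generate a finitely generated $A$-module. Their quotients by $\Psi$ are regular at each smooth point of $S\setminus C$ where $\Omega\neq0$, so no such point is a common zero of $J$. Choose $P\ne0$ in $J$ which does not vanish identically on any germ $V_j$ on which $\Omega\not\equiv0$. Choose also $x=w/u$ with a pole at every $p_j$.

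For all $f\in A$,
$$
d(fP^2dx)=P\,(P\,df+2f\,dP)\wedge dx\in A\Psi.
$$
By Lemma \ref{key}, the form $P^2dx$ satisfies \eqref{orth}. By Lemma \ref{res}, the germs on which $P\not\equiv0$ form a complete family. The other germs lie on the curve $\{P=0\}$.
\end{proof}

\begin{lem}\label{comp}
Assume either $(A_\nu)$ with $\nu\,(L\cdot C)\ge2$, or $(A_0)$ with $g\ge1$. Then $V$ is complete.
\end{lem}

\begin{proof}
Adjunction gives the exact sequence
$$
H^0(S,\omega_S\otimes L^{\nu+1})\longrightarrow H^0(C,\omega_C\otimes L^\nu)\longrightarrow H^1(S,\omega_S\otimes L^\nu).
$$
A normal surface is Cohen--Macaulay, so the last term is dual to $H^1(S,L^{-\nu})$. For $\nu\ge1$ this group vanishes, by Mumford's vanishing theorem for ample bundles on normal surfaces \cite{M1}. If $\nu\,(L\cdot C)\ge2$, then $\omega_C\otimes L^\nu$ has degree at least $2g$ and is globally generated. Some $\Omega$ therefore vanishes at no $p_j$, and Lemma \ref{alg} applies.

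Now let $\nu=0$ and $g\ge1$. We first show that the germs are algebraic. If $\omega_S\otimes L$ has a non-zero section, this is Lemma \ref{alg}. Otherwise the exact sequence gives $H^1(S,\cO_S)\ne0$, so a resolution $S'$ of $S$ has a non-constant Albanese map $\mathrm{alb}$.

The sum of $\mathrm{alb}$ over the divisor $\Delta\cdot C_a$ is a rational map from $W$ to an abelian variety, so it is constant. By $(A_0)$, the sum $\sum_j\mathrm{alb}(p_j(a))$ is constant too. Differentiating in a direction $w\in W$ gives
$$
\sum_j\Res_{p_j(a)}\frac{w\,\eta|_{V_j}}{a}=0
$$
for every holomorphic $1$-form $\eta$ on $S'$. Take $w$ non-zero at all the $p_j$. By Remark \ref{diff} and Lemma \ref{res}, the germs on which $\eta\not\equiv0$ are algebraic. A germ on which every $\eta$ vanishes lies in a fibre of $\mathrm{alb}$, and is also algebraic.

Thus $\wt V$ is a curve, and we may assume that $C$ is transversal to it. Suppose that $V$ is not complete. After renumbering, some component $\Gamma$ of $\wt V$ contains $V_1$ and meets $C$ at a point $p'$ different from all the $p_j$. Let $W'\subset W$ be the Zariski open set where $C_a$ is smooth and transversal to $\wt V$.

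The monodromy of $W'$ acts on $\Gamma\cap C$ as the full symmetric group \cite[Ch.~III, \S1]{ACGH}. A general tangent hyperplane of $\Gamma$ is simply tangent at one point and transversal to $\wt V$ elsewhere, because distinct curves have distinct dual varieties. So the monodromy on $\wt V\cap C$ contains a transposition of two points of $\Gamma$. By conjugation, it contains the transposition of $p_1$ and $p'$.

The linear equivalence in $(A_0)$ is a closed algebraic condition, so it persists along paths in $W'$. It follows that
$$
p'+p_2+\cdots+p_N\sim\alpha|_C\sim p_1+p_2+\cdots+p_N.
$$
Hence $p'\sim p_1$, which is impossible since $g\ge1$.
\end{proof}

\subsection{Converse implication on a surface: the class}

We need two classical facts about $S\subset\pp$ when $g\ge1$.

First, if the reducible hyperplane sections of $S$ contain a family of codimension one, then $S$ is covered by lines. Indeed, the Kronecker--Castelnuovo theorem \cite{Ca} states that an irreducible surface in $\pp^3$ with a two-dimensional family of reducible plane sections is either ruled by lines or the Steiner surface. We apply it to a general projection of $S$ to $\pp^3$. The Steiner surface is excluded because its plane sections are rational.

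Second, if $S$ is covered by lines, then it is a cone or a $\pp^1$-bundle whose fibres are lines. Indeed, $S$ is neither a plane nor a quadric, so only one line passes through a general point. The lines thus give a birational morphism from a $\pp^1$-bundle over a smooth curve onto $S$. If it contracts a curve, then $S$ is a cone. Otherwise it is an isomorphism, since $S$ is normal.

\begin{lem}\label{class}
Let $M\in\Cl(S)$ be trivial on $C_a^{(\nu)}$ for all $a\in B$. Assume either that $\nu\ge1$, or that $g\ge1$ and $S$ is not a scroll. Then $M=0$.
\end{lem}

\begin{proof}
Take a general pencil spanned by $u\in B$ and $w\in W$. Put $y=u/w$, and let $C_c$ be the member $y=c$, for $c\in\pp^1$. The base points $q$ are smooth points of $S$ at which $u$ and $w$ are local coordinates. Every member is smooth at each $q$. By ampleness, every component of a member passes through some $q$. In particular, all members are reduced.

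Blow up the base points, so that $y$ becomes a fibration. The class $M$ is trivial on the fibres over a small disc. By semicontinuity it is trivial on the generic fibre. So $M$ has a rational section $\tau$ whose divisor on the blow-up is contained in fibres.

Let $E$ be the divisor of $\tau$ on $S$. Let $m_c(q)$ be the coefficient in $E$ of the unique component of $C_c$ through $q$. The exceptional curve over $q$ is not contained in a fibre, so $\tau$ has order zero along it. This gives
\begin{equation}\label{sum}
\sum_c m_c(q)=0\qquad\text{for every } q.
\end{equation}
It suffices to show that $m_c(q)$ does not depend on $q$. For then $E=\sum m_cC_c$ with $\sum m_c=0$, and $M=0$.

Suppose that $g\ge1$ and $S$ is not a scroll. By the two facts above, either all members of the pencil are irreducible, or $S$ is a cone and only the member through the vertex can be reducible. So $m_c(q)$ is independent of $q$ for all $c$ but at most one. By \eqref{sum}, the same holds for that $c$.

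Suppose now that $\nu\ge1$. By \eqref{sum}, in a suitable local frame of $M$ at $q$, the section $\tau$ is the function
$$
\rho_q(y)=\prod_{c\ne\infty}(y-c)^{m_c(q)}.
$$
Let $t$ be a general small number, and let $F$ be the double fibre $(y-t)^2=0$ in the blow-up. Then $H^0(F,\cO_F)=\cp[y]/(y-t)^2$, and $\tau$ generates $M$ on $F$. A generator of $M$ on $C_t^{(1)}$ therefore pulls back to $\tau/(b_0+b_1(y-t))$, for some constants $b_0\ne0$ and $b_1$.

The intersection of $F$ with the exceptional curve over $q$ is a double point with coordinate $y-t$, and it maps to the reduced point $q$. So $\rho_q(y)/(b_0+b_1(y-t))$ is constant on it. In other words,
$$
\sum_{c\neq\infty}\frac{m_c(q)}{t-c}=\frac{\rho_q'(t)}{\rho_q(t)}=\frac{b_1}{b_0}.
$$
The right side does not depend on $q$, and this holds for infinitely many $t$. So $m_c(q)$ is independent of $q$ for $c\ne\infty$, and also for $c=\infty$ by \eqref{sum}.
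\end{proof}

\subsection{Converse implication in any dimension}

Since $(A_{\nu+1})$ implies $(A_\nu)$, we may assume $(A_{\nu_0})$ for part (a). For part (c) we assume $(A_0)$ and $g\ge1$. For general $a\in B$, the surface $S_a$ is irreducible and normal, and it meets the singular locus of $X$ in a finite set. Letting only $a_1$ vary, we see that the germs $\gamma_j(a)\subset S_a$ and the class $\alpha|_{S_a}$ satisfy the same hypothesis as $V$ and $\alpha$. If $g=0$, then $\nu_0\,(L_1\cdot C)\ge2$. So Lemma \ref{comp} applies in every case, and $V$ is complete by Lemma \ref{glue}. This proves (c).

For (a), Lemma \ref{coin} shows that $M=[\wt V]-\alpha$ is trivial on all the $C_a^{(\nu_0)}$. By Lemma \ref{class}, we have $M|_{S_a}=0$ for general $a\in B$.

Ravindra and Srinivas \cite[Theorem 1]{RS} proved that $\Cl(Y)\to\Cl(Y')$ is injective when $Y$ is normal projective of dimension at least $3$ and $Y'$ is a general member of an ample base point free linear system. Choosing $a_{n-1},\ldots,a_2$ general one after the other, we get $M=0$. This proves (a).

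\subsection{The order is optimal}

It suffices to treat $\nu=\nu_0-1$.

If $L_1\cdot C=1$, then $C_a$ is a line in the plane $S_a$. Since $H^1(\pp^1,\cO(-1))=0$, a line bundle on $C_a^{(1)}$ is determined by its degree. If $g=0$, the same is true of a line bundle on $C_a$. In both cases, $(A_{\nu_0-1})$ holds for $\alpha=L_1$ and any $N=L_1\cdot C$ transversal germs, including transcendental ones.

There remains the case where $g\ge1$ and the general $S_a$ is a scroll. Being a smooth complete intersection, $S_a$ lies in the smooth locus of $X$. Let $X'\to X$ be a resolution which is an isomorphism over that locus. The Koszul complex and the Kawamata--Viehweg vanishing theorem give
$$
h^1(\cO_{X'})=h^1(\cO_{S_a})=g.
$$
So the Albanese map of $X'$ is not constant, and it contracts the lines of $S_a$. A general $S_a$ passes through a general point with a general tangent plane, so this map has rank one.

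Let $\pi:X'\to Y$ be its Stein factorization, where $Y$ is a smooth curve. A general fibre meets a general $S_a$ in a union of lines. This intersection is reduced and irreducible by Bertini's theorem, so it is a single line. Hence $\pi$ maps each smooth $C_a$ isomorphically onto $Y$.

The class $\delta=\pi_*(L_1|_{C_a})\in\Pic(Y)$ depends rationally on $a\in W$, so it is constant. Then $\kappa=L_1-\pi^*\delta$ defines an element of $\Cl(X)$ which is trivial on every $C_a$ near $C$. It is not zero, since it has degree one on the lines of $S_a$. Let $V$ consist of the germs along $C$ of a general member of $|L_1|$. Then $(A_0)$ holds for $\alpha=L_1+\kappa$, but $[\wt V]=L_1\ne\alpha$. This proves (b). \qed

\section{Proof of Theorem \ref{chow}}

\subsection{Direct implication}

If $V$ is complete, Lemma \ref{coin} and transversality give \eqref{rat} with $\alpha=[\wt V]$.

\subsection{Converse implication}

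Put $e=n-d$. Let $\cZ=\{(x,a):x\in Z_a\}\subset X\times W$, which is a vector bundle over $X$. Let $W^\circ\subset W$ be the open set over which $\cZ\to W$ is smooth.

We use the following standard facts \cite{M2,BS}, \cite[Ch.~10]{V2}. Let $\mathcal Y\to T$ be a smooth projective morphism of relative dimension $e$, with $T$ smooth and irreducible. Let $\zeta$ be a cycle of codimension $e$ on $\mathcal Y$.
\begin{enumerate}
\item[(i)] The set of $t\in T$ with $\zeta_t=0$ in $\CH_0(\mathcal Y_t)$ is a countable union of closed algebraic subsets.
\item[(ii)] If this set is $T$, then a non-zero multiple of $\zeta$ is rationally trivial over a dense Zariski open subset of $T$.
\item[(iii)] If moreover $\zeta=\sum n_iP_i(T)$ for sections $P_i$, then $\sum n_iP_i^*\Theta=0$ for every regular differential form $\Theta$ on $\mathcal Y$.
\end{enumerate}
Here (iii) follows from (ii), because $\sum n_iP_i^*\Theta$ is the direct image of the product of $\Theta$ with the class of $\zeta$ in $H^e(\mathcal Y,\Omega^e)$.

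\medskip\noindent\emph{Step 1: vector fields on $\cZ$.} Let $\mathcal D$ be the sheaf of differential operators of order at most one on $H$. In a local trivialization, a section $v$ of $\mathcal D$ is a sum $\xi+\phi$ of a vector field and a function. It acts on $H^m$ by $f\mapsto\xi(f)+m\phi f$.

Fix $c\geq 0$ such that $\mathcal D\otimes H^c$ is globally generated, and a basis $(h_l)$ of $\Gamma(X,H^c)$. Take $m_0$ so large that the maps $\Gamma(X,H^c)\otimes W_k\to\Gamma(X,H^{m_k+c})$ are onto and the bundle
$$
G=\omega_X\otimes L_1\otimes\cdots\otimes L_d\otimes H^{-ec}
$$
is globally generated.

Let $v\in\Gamma(X,\mathcal D\otimes H^c)$ have symbol $\xi$. We can write $v(a_k)=\sum_l h_l\,T_{kl}(a_k)$ with linear maps $T_{kl}:W_k\to W_k$. Let $\wt v$ be the $H^c$-valued vector field on $X\times W$ with component $\xi$ along $X$ and component $-\sum_lh_l\,T_{kl}(a_k)$ along $W_k$. It sends the function $a_k(x)$ to $-m_k\phi\,a_k(x)$, so it is tangent to $\cZ$.

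\medskip\noindent\emph{Step 2: a differential form on $\cZ$.} Choose $v_1,\ldots,v_e$ as above, a section $\Omega\in\Gamma(X,G)$, and a constant volume form $da$ on $W$. Contraction defines
$$
\Theta=\iota_{\wt v_1}\cdots\iota_{\wt v_e}\Res_{\cZ}\frac{\Omega\wedge da}{a_1\cdots a_d},\qquad
\psi=\iota_{\xi_1}\cdots\iota_{\xi_e}\Omega.
$$
Here $\Theta$ is a regular form of degree $\dim W$ on $\cZ$, and $\psi$ is a section of $\Omega_X^d\otimes L_1\otimes\cdots\otimes L_d$. The symbols $\xi$ generate $T_X\otimes H^c$. So, for general choices, $\psi|_{V_j}$ is non-zero at $p_j$ for every $j$.

Let $Y$ be a germ of $d$-dimensional submanifold transversal to $Z_{a^0}$, and let $P$ be the local section of $\cZ\to W$ which it defines. We claim that
\begin{equation}\label{pull}
P^*\Theta=\pm\Big(\Res_{P(a)}\frac{\psi|_Y}{a_1\cdots a_d}\Big)\,da,
\end{equation}
with a sign independent of $Y$. Take coordinates $x_1,\ldots,x_d,y_1,\ldots,y_e$ on $X$ with $Y=\{y=0\}$, and write $\Omega=f\,dx\wedge dy$. Then $(y,a)$ are coordinates on $\cZ$, and the residue form is $\pm f\det(\partial a_k/\partial x_i)^{-1}dy\wedge da$. After contraction and restriction to $y=0$, only the term in which all the $dy_l$ have been contracted survives. Both sides of \eqref{pull} thus equal
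$$
\pm f\,\det(\xi_i(y_l))\,\det(\partial a_k/\partial x_i)^{-1}\,da.
$$

\medskip\noindent\emph{Step 3: completeness.} Assume \eqref{rat}. Represent $\alpha$ by a cycle, and move $a^0$ so that $Z_{a^0}$ meets its components transversally at smooth points. Then \eqref{rat} reads $\sum n_iP_i(a)=0$ in $\CH_0(Z_a)$. Here the $P_i$ are the holomorphic sections over $B$ defined by the $V_j$ and by the branches of $\alpha$.

The $P_i$ map $B$ to a fibre power of $\cZ$ over $W^\circ$. Let $T$ be the smooth locus of the Zariski closure of the image. By (i) and Baire's theorem, the tautological cycle $\sum n_iP_i$ on $\cZ\times_WT$ is rationally trivial on every fibre. Apply (iii) and pull back to the dense open subset of $B$ which maps to $T$. We obtain $\sum n_iP_i^*\Theta=0$ on $B$.

By \eqref{pull} and the global residue theorem on a resolution of each component of $\alpha$ \cite[Ch.~5]{GH}, the branches of $\alpha$ contribute zero to this sum. Hence
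$$
\sum_j\Res_{p_j(a)}\frac{\psi|_{V_j}}{a_1\cdots a_d}=0\qquad\text{for all } a\in B.
$$
Fix $a_2,\ldots,a_d$. The quotient $\psi'=\psi|_{V_j}/(da_2\wedge\cdots\wedge da_d)$ is a non-zero holomorphic section of $\Omega^1\otimes L_1$ on $\gamma_j(a)$. The last identity says that the residues of $\psi'/a_1$ add up to zero as $a_1$ varies. By Remark \ref{diff} and Lemmas \ref{res} and \ref{glue}, $V$ is complete.

\medskip\noindent\emph{Step 4: the class.} The cycle $\beta=[\wt V]-\alpha$ is rationally trivial on $Z_a$ for all $a\in B$, hence for all $a\in W^\circ$ by (i). By (ii), its pull-back has class zero in $H^{2e}(\cZ_T,\qp)$ for some dense Zariski open set $T\subset W^\circ$.

Nori's theorem \cite{No}, \cite[Ch.~8]{V2} states that, if the $m_k$ exceed a bound depending on $(X,H)$, then $H^i(X\times T,\cZ_T;\qp)=0$ for $i\le2e$ and every smooth morphism $T\to W^\circ$. We enlarge $m_0$ accordingly. Then $H^{2e}(X\times T,\qp)\to H^{2e}(\cZ_T,\qp)$ is injective, so $\beta$ has class zero in $H^{2e}(X,\qp)\simeq H_{2d}(X,\qp)$. \qed

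\begin{rem}\label{low}
On a flag variety, the group acts on $X$, on the $W_k$ and on $\cZ$. This provides the fields $\wt v$ with $c=0$. So \eqref{rat} implies completeness as soon as $\omega_X\otimes L_1\otimes\cdots\otimes L_d$ is globally generated. For $\pp^n$ the condition is $\sum m_k\ge n+1$, and for a Grassmannian of subspaces of $\cp^r$ it is $\sum m_k\ge r$. Both bounds are sharp: below them $Z_a$ is a Fano variety, $\CH_0(Z_a)=\zp$, and \eqref{rat} only constrains $N$.

For general $X$, positivity of the geometric genus of $Z_a$ is not enough. If $X$ contains a plane in the embedding given by $L_1$, and $d=1$, then any transversal germ of curve in that plane satisfies \eqref{rat} with $\alpha$ the class of a line in the plane.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

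\bibitem{BBBY} J. Barnhart, T. Brysiewicz, M. Burr, T. Yahl, \emph{Restricted monodromy containing transpositions}, arXiv:2609.23238.

\bibitem{BS} S. Bloch, V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem{BB} T. Brysiewicz, M. Burr, \emph{Sparse trace tests}, arXiv:2201.04268.

\bibitem{Ca} G. Castelnuovo, \emph{Sulle superficie algebriche che ammettono un sistema doppiamente infinito di sezioni piane riduttibili}, Rend. Accad. Lincei (5) 3 (1894).

\bibitem{Fa} B. Fabre, \emph{On the Abel--Radon transform of locally residual currents}, arXiv:1002.4211.

\bibitem{Gr} P. Griffiths, \emph{Variations on a theorem of Abel}, Invent. Math. 35 (1976).

\bibitem{GH} P. Griffiths, J. Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{HP} G. Henkin, M. Passare, \emph{Abelian differentials on singular varieties and variations on a theorem of Lie--Griffiths}, Invent. Math. 135 (1999).

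\bibitem{LRS} A. Leykin, J. I. Rodriguez, F. Sottile, \emph{Trace test}, arXiv:1608.00540.

\bibitem{M1} D. Mumford, \emph{Pathologies III}, Amer. J. Math. 89 (1967).

\bibitem{M2} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).

\bibitem{No} M. Nori, \emph{Algebraic cycles and Hodge theoretic connectivity}, Invent. Math. 111 (1993).

\bibitem{RS} G. V. Ravindra, V. Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. 15 (2006).

\bibitem{SVW} A. Sommese, J. Verschelde, C. Wampler, \emph{Symmetric functions applied to decomposing solution sets of polynomial systems}, SIAM J. Numer. Anal. 40 (2002).

\bibitem{V1} C. Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. 44 (1996).

\bibitem{V2} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

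\bibitem{Weil} A. Weil, \emph{Sur les crit\`eres d'\'equivalence en g\'eom\'etrie alg\'ebrique}, Math. Ann. 128 (1954).

\bibitem{We1} M. Weimann, \emph{An interpolation theorem in toric varieties}, arXiv:math/0612357.

\bibitem{We2} M. Weimann, \emph{Concavity, Abel-transform and the Abel-inverse theorem in smooth complete toric varieties}, arXiv:0705.0247.

\bibitem{We3} M. Weimann, \emph{Algebraic osculation and factorization of sparse polynomials}, arXiv:0904.0178.

\bibitem{Wo} J. A. Wood, \emph{A simple criterion for local hypersurfaces to be algebraic}, Duke Math. J. 51 (1984).

\end{thebibliography}

\end{document}
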